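\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathsf a}
\newcommand{\C}{\mathsf c}
\newcommand{\g}{\mathsf g}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Prw}{\PP^{\mathrm{rw}}}
\newcommand{\sP}{\mathsf P}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\wt}{\widetilde}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

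\begin{document}

\title[Open ASEP and the KPZ fixed point]{From the open ASEP to the stationary measures of the KPZ fixed point on an interval: a random walk proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bryc, Wang and Weso{\l}owski proved that, near the triple point of the phase diagram, the stationary height function of the open asymmetric simple exclusion process converges to the stationary measures of the KPZ fixed point on an interval. We give a short elementary proof of their theorem, including the Brownian meander and excursion limits, and we remove their assumptions on two of the boundary parameters. The main step is a total variation bound, uniform in the size of the system, which reduces the five-parameter model to the totally asymmetric one.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{KPZ fixed point on an interval}

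Barraquand and Le~Doussal \cite{BLD22} proposed a two-parameter family of laws as the stationary measures of the Kardar--Parisi--Zhang (KPZ) fixed point on $[0,1]$. Each is the law of a sum of two independent processes: a Brownian motion, and a Brownian motion reweighted by an exponential of its minimum and its endpoint. Bryc, Wang and Weso{\l}owski \cite[Theorem 1.5]{BWW} obtained these laws as limits of the open asymmetric simple exclusion process (ASEP) in the fan region. Their theorem allows general boundary rates. It also allows the two parameters to be infinite, and then the Brownian meander and excursion appear. The proof expresses the Laplace transform of the height function through Askey--Wilson processes, finds the asymptotics of their densities and atoms, and identifies the limit by a duality formula. A coupling of exclusion processes supplies tightness and one boundary case. Wang and Yang \cite{WY} extended this method to the shock region.

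Another line of work describes the steady state by weighted random walks. It goes back to Derrida, Enaud and Lebowitz \cite{DEL} and to Enaud and Derrida \cite{ED}; see also \cite{BLD23,Bryc,NS}. For the totally asymmetric process (TASEP) and finite parameters, Bryc and Zatitskii \cite{BZ}, following \cite{BW}, deduced the limit theorem directly from Donsker's theorem. For general ASEP the walk carries an additional weight. Hegde and Yang \cite{HY} wrote it as a factor with values in $[0,1]$ relative to the TASEP walk, and controlled it on the scale of large deviations. Schmid and Yang \cite{SY3} compared ASEP and TASEP walks using Askey--Wilson polynomials, and obtained total variation approximations for fixed parameters and sites away from the boundary. In \cite{SYkpz} they treated the weakly asymmetric scaling, which leads to the KPZ equation.

Here we prove the whole theorem of \cite{BWW} with random walks. We start from the representation used in \cite{HY} and end, for finite parameters, with the argument of \cite{BZ}. The new step lies in between. The additional weight differs appreciably from $1$ only if the walk comes close to zero, and we show that near the triple point the expected time it spends there is small. As a result, the steady states of ASEP and TASEP are close in total variation on the entire segment (Theorem~\ref{thm:TV}). This explains why the asymmetry does not enter the limit. The infinite parameters are then handled by the reflection principle. The proof needs no orthogonal polynomials, no Laplace duality and no coupling of particle systems.

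\subsection{Open ASEP with changing parameters}

The open ASEP is a Markov chain on configurations $\tau=(\tau_1,\dots,\tau_n)\in\{0,1\}^n$, where $\tau_j=1$ means that site $j$ holds a particle. Subject to the rule of at most one particle per site, particles jump right at rate $1$ and left at rate $q\in[0,1)$. They are created at sites $1$ and $n$ at rates $\alpha>0$ and $\delta\ge0$, and removed from these sites at rates $\gamma\ge0$ and $\beta>0$, respectively. As in \cite{BWW}, we write the boundary rates in the form
\begin{equation}\label{eq:rates}
\alpha=\frac{1-q}{(1+C)(1+D)},\quad \beta=\frac{1-q}{(1+A)(1+B)},\quad \gamma=-CD\alpha,\quad \delta=-AB\beta,
\end{equation}
with uniquely determined $A,C\ge0$ and $B,D\in(-1,0]$. Let $\mu_n$ be the stationary distribution, and define the height function
\[
h_n(x)=\sum_{j=1}^{\floor{nx}}(2\tau_j-1),\qquad x\in[0,1].
\]
The asymmetry $q$ is fixed, while the boundary parameters depend on $n$.

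\begin{assumption}\label{ass}
The parameters $A_n,C_n\ge0$ satisfy $A_nC_n<1$, $A_n\to1$, $C_n\to1$, and
\[
\sqrt n(1-A_n)\to\A\in(-\infty,\infty],\qquad \sqrt n(1-C_n)\to\C\in(-\infty,\infty].
\]
The parameters $B_n,D_n\in(-1,0]$ are arbitrary.
\end{assumption}

Note that $A_nC_n<1$ forces $\A+\C\ge0$.

\subsection{Main result}

For $x,y,z>0$ put
\[
\g_x(y,z)=\frac{e^{-(y-z)^2/(2x)}-e^{-(y+z)^2/(2x)}}{\sqrt{2\pi x}},\qquad
\ell_x(y)=\frac{y\,e^{-y^2/(2x)}}{\sqrt{2\pi x^3}}.
\]
Thus $\g_x$ is the transition density of Brownian motion killed at zero. The limit processes of \cite{BWW} are the following.

\begin{definition}\label{def:eta}
For $\A+\C>0$ we specify a process $\wt\eta=\wt\eta^{(\A,\C)}$ by its joint densities at times $0=x_0<x_1<\dots<x_d=1$, $d\ge2$. The variable $y_i>0$ corresponds to $\wt\eta_{x_i}$, and normalizing constants are omitted.
\begin{enumerate}[(i)]
\item If $\A,\C<\infty$, the density of $(\wt\eta_{x_0},\dots,\wt\eta_{x_d})$ is
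\begin{equation}\label{eq:dens1}
e^{-(\C y_0+\A y_d)/\sqrt2}\prod_{i=1}^d\g_{x_i-x_{i-1}}(y_{i-1},y_i).
\end{equation}
\item If $\A<\infty=\C$, then $\wt\eta_0=0$ and the density of the other coordinates is
\begin{equation}\label{eq:dens2}
\ell_{x_1}(y_1)\,e^{-\A y_d/\sqrt2}\prod_{i=2}^d\g_{x_i-x_{i-1}}(y_{i-1},y_i).
\end{equation}
For $\A=0$ this is the Brownian meander.
\item If $\C<\infty=\A$, then $\wt\eta^{(\infty,\C)}_x=\wt\eta^{(\C,\infty)}_{1-x}$.
\item If $\A=\C=\infty$, then $\wt\eta$ is the Brownian excursion: $\wt\eta_0=\wt\eta_1=0$ and the density of the other coordinates is
\begin{equation}\label{eq:dens3}
\ell_{x_1}(y_1)\,\ell_{1-x_{d-1}}(y_{d-1})\prod_{i=2}^{d-1}\g_{x_i-x_{i-1}}(y_{i-1},y_i).
\end{equation}
\end{enumerate}
Set $\eta^{(\A,\C)}_x=\wt\eta_x-\wt\eta_0$. For $\A+\C=0$, let $\eta^{(\A,\C)}$ be a standard Brownian motion with drift $-\A/\sqrt2$.
\end{definition}

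\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass} holds, and let $\BB$ be a standard Brownian motion independent of $\eta^{(\A,\C)}$. Then, under $\mu_n$,
\[
\frac1{\sqrt n}\{h_n(x)\}_{x\in[0,1]}\longrightarrow\frac1{\sqrt2}\bigl\{\BB_x+\eta^{(\A,\C)}_x\bigr\}_{x\in[0,1]}
\]
in the sense of finite-dimensional distributions. If $\A$ and $\C$ are finite, the limit has continuous paths and the convergence holds in the Skorokhod space $D[0,1]$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.5]{BWW} with weaker hypotheses. There it is also assumed that $B_n$ and $D_n$ converge and that $n^{-1}\log(1-B_nD_n)\to0$.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} introduces a weighted random walk and relates it to $\mu_n$. Section~\ref{sec:proof} contains the comparison with TASEP, the scaling limit of the walk, and the deduction of Theorem~\ref{thm:main} from these two results. Two routine calculations are done in Appendix~\ref{sec:app}. The only fact about ASEP that we quote is the matrix ansatz of \cite{DEHP}. All other tools are textbook facts about random walks and Brownian motion.

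\section{Preliminaries}\label{sec:prelim}

In this section $n\ge1$, $A,C>0$ and $AC<1$. We use the convention $0^0=1$ and the notation
\[
\lambda=\max(A,1/A)\,\max(C,1/C),\qquad (z;q)_\infty=\prod_{i\ge0}(1-zq^i).
\]

\subsection{A weighted random walk}

For $\tau,\xi\in\{0,1\}^n$ let $S_j=\sum_{i\le j}(\tau_i-\xi_i)$, $0\le j\le n$. Under the uniform law $\Prw$ of $(\tau,\xi)$, this is the lazy simple random walk, with steps $-1,0,1$ of probabilities $\frac14,\frac12,\frac14$. Consider all triples $(X_0,\tau,\xi)$ with $X_0\in\ZZ$ for which the path $X_j=X_0+S_j$, $0\le j\le n$, is nonnegative. Define a probability measure on them by
\[
\PP_n(X_0,\tau,\xi)=\frac{4^{-n}\,C^{X_0}A^{X_n}}{Z_n},
\]
where $Z_n=Z_n(A,C)$ is the normalizing constant. Summing over $X_0\ge-\min S$ shows that $Z_n<\infty$, and that the law of $(\tau,\xi)$ under $\PP_n$ has density
\begin{equation}\label{eq:RN}
\frac{C^{-\min S}A^{S_n-\min S}}{(1-AC)Z_n}
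\end{equation}
with respect to $\Prw$.

Let $\sP$ be the transition matrix of the lazy walk killed on leaving $\ZZ_{\ge0}$, so that $\sP(k,k)=\frac12$ and $\sP(k,k+1)=\sP(k+1,k)=\frac14$ for $k\ge0$. Under $\PP_n$, the probability of a path $X$ is its \emph{weight}
\[
C^{X_0}\,\sP(X_0,X_1)\cdots\sP(X_{n-1},X_n)\,A^{X_n}
\]
divided by $Z_n$. For $u>0$ and $m,l\ge0$ put
\[
f^u_m(l)=\sum_{k\ge0}\sP^m(l,k)\,u^k.
\]
Since $\sP$ is symmetric,
\begin{equation}\label{eq:onept}
Z_n=\sum_{l\ge0}C^lf_n^A(l),\qquad \PP_n(X_j=l)=\frac{f^C_j(l)\,f^A_{n-j}(l)}{Z_n}.
\end{equation}

\subsection{Matrix ansatz and the weighted walk}

We use the following theorem of Derrida, Evans, Hakim and Pasquier \cite{DEHP}. Suppose that matrices $\bD,\bE$, a row vector $W$ and a column vector $V$ satisfy
\begin{equation}\label{eq:DEHP}
\bD\bE-q\bE\bD=\bD+\bE,\qquad W(\alpha\bE-\gamma\bD)=W,\qquad(\beta\bD-\delta\bE)V=V,
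\end{equation}
that all their products converge absolutely, and that $W(\bD+\bE)^nV\ne0$. Then $\mu_n(\tau)$ is proportional to $W\prod_{j=1}^n\bigl(\tau_j\bD+(1-\tau_j)\bE\bigr)V$.

Enaud and Derrida \cite[Section 3.2]{ED} found a solution of \eqref{eq:DEHP} indexed by $\ZZ_{\ge0}$. Its nonzero entries are
\begin{equation}\label{eq:ED}
\begin{aligned}
\bD(k,k)&=\frac{1+Bq^k}{1-q},&\qquad \bD(k,k+1)&=\frac{1-q^{k+1}}{1-q},\\
\bE(k,k)&=\frac{1+Dq^k}{1-q},& \bE(k+1,k)&=\frac{1-BDq^k}{1-q},\\
W_k&=C^k,& V_k&=A^k\,\frac{(q^{k+1};q)_\infty}{(BDq^k;q)_\infty}.
\end{aligned}
\end{equation}
The relations are verified in Lemma~\ref{lem:ED}. All these entries are positive, and the products converge because $AC<1$. Expanding the product gives the following representation, which is the one in \cite[Sections 1.5 and 2]{HY}.

\begin{lemma}\label{lem:rep}
Let
\[
F=\frac{(q^{X_n+1};q)_\infty}{(BDq^{X_n};q)_\infty}\prod_{j=1}^n\Bigl(1-|B|^{\xi_j}|D|^{1-\tau_j}q^{X_j}\Bigr).
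\]
Then $\mu_n(U)=\EE_n[F;\tau\in U]/\EE_nF$ for every $U\subset\{0,1\}^n$. Moreover,
\begin{equation}\label{eq:F}
0<F\le1,\qquad 1-F\le\frac1{1-q}\sum_{j=1}^nq^{X_j}.
\end{equation}
\end{lemma}

\begin{proof}
The four kinds of matrix entries in \eqref{eq:ED} correspond, in the order listed, to steps from $X_{j-1}$ to $X_j$ with $(\tau_j,\xi_j)=(1,1),(1,0),(0,0),(0,1)$. In each case, $1-q$ times the entry is the $j$-th factor in the product defining $F$. This gives the formula for $\mu_n$, and shows that $F>0$.

Each of the $n$ factors is at most $1$, and the last one is at most $1-BDq^{X_n}$. Hence
$F\le(q^{X_n+1};q)_\infty/(BDq^{X_n+1};q)_\infty\le1$.
On the other hand,
\[
F\ge(q^{X_n+1};q)_\infty\prod_{j=1}^n(1-q^{X_j})\ge1-\sum_{i\ge1}q^{X_n+i}-\sum_{j=1}^nq^{X_j},
\]
which implies the last bound in \eqref{eq:F}.
\end{proof}

If $q=B=D=0$, then $F=1$. So the law of $\tau$ under $\PP_n$, which we denote by $\nu_n$, is the stationary distribution of the TASEP with $\alpha=1/(1+C)$ and $\beta=1/(1+A)$.

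\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The proof has two parts. The first removes the parameters $q$, $B$ and $D$.

\begin{theorem}\label{thm:TV}
Let $A,C>0$ satisfy $AC<1$ and $q\lambda<1$. Then for all $n\ge1$ and all $B,D\in(-1,0]$,
\[
\max_{U\subset\{0,1\}^n}|\mu_n(U)-\nu_n(U)|\le\frac{2(1+A)^2}{AC\,(1-q)(1-q\lambda)^3}\,(1-AC).
\]
\end{theorem}

The second is the scaling limit of the walk. In statements about limits we take $A=A_n$ and $C=C_n$ with $n$ large, and we write
\[
\sigma=\sqrt{n/2},\qquad Y_n(x)=S_{\floor{nx}}/\sigma.
\]

\begin{proposition}\label{prop:walk}
Under Assumption \ref{ass}, the finite-dimensional distributions of $Y_n$ under $\PP_n$ converge to those of $\eta^{(\A,\C)}$. If $\A$ and $\C$ are finite, the limit has continuous paths and the convergence holds in $D[0,1]$.
\end{proposition}

We first deduce the main theorem. The splitting of the height function used for this comes from \cite{DEL}.

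\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\lambda\to1$ and $AC\to1$, Theorem~\ref{thm:TV} allows us to replace $\mu_n$ by $\nu_n$, that is, to work under $\PP_n$.

Write $2\tau_j-1=(\tau_j-\xi_j)+(\tau_j+\xi_j-1)$. The second term vanishes unless the $j$-th step of $S$ is zero. Given $S$, its values at the zero steps are independent fair signs. Therefore $h_n$ has the law of
\[
x\mapsto S_{\floor{nx}}+R\bigl(N_{\floor{nx}}\bigr),
\]
where $N_j$ counts the zero steps among the first $j$ steps of $S$, and $R$ is a simple symmetric random walk independent of $S$.

Both exponents in \eqref{eq:RN} lie in $[0,n]$, so any two values of this density have ratio at most $\lambda^n$. Hence the density is at most $\lambda^n=e^{o(n)}$. By Hoeffding's inequality under $\Prw$, for every $\varepsilon>0$,
\[
\PP_n\Bigl(\max_{j\le n}|N_j-j/2|>\varepsilon n\Bigr)\le\lambda^n\cdot2ne^{-2\varepsilon^2n}\to0.
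\]
By Donsker's theorem, $R(\floor{nx/2})/\sigma$ converges to $\BB_x$ in $D[0,1]$. The accompanying bound on the modulus of continuity of $R$ shows that $\sup_x|R(N_{\floor{nx}})-R(\floor{nx/2})|/\sigma\to0$ in probability. Up to a uniformly small error, $h_n/\sqrt n$ thus has the law of
\[
x\mapsto\frac1{\sqrt2}\Bigl(Y_n(x)+\frac{R(\floor{nx/2})}{\sigma}\Bigr).
\]
The two terms are independent, so Proposition~\ref{prop:walk} gives both assertions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:TV}}

In view of \eqref{eq:F}, we need to bound the time that $X$ spends at low levels.

\begin{lemma}\label{lem:visits}
Let $A,C>0$ and $AC<1$. For all $n\ge1$ and $l\ge0$,
\[
\sum_{j=0}^n\PP_n(X_j=l)\le\frac{(1+A)^2}{AC}\,(1-AC)\,(l+1)^2\lambda^l.
\]
\end{lemma}

\begin{proof}
We first reduce to $l=0$. Let $u>0$ and $\rho_u=(u+2+u^{-1})/4$. The function $f_0^u(l)=u^l$ satisfies $\sP f_0^u\le\rho_uf_0^u$. Applying the nonnegative matrix $\sP^m$ gives
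\begin{equation}\label{eq:super}
f^u_{m+1}=\sP f^u_m\le\rho_uf^u_m.
\end{equation}
With $f=f_m^u$ and $f(-1)=0$, this inequality can be rewritten as
\[
f(l+1)-uf(l)\le u^{-1}\bigl(f(l)-uf(l-1)\bigr),\qquad l\ge0.
\]
By induction $f(l)-uf(l-1)\le u^{-l}f(0)$, and therefore
\[
f(l)\le\sum_{i=0}^lu^{l-2i}f(0)\le(l+1)\max(u,1/u)^lf(0).
\]
Using this for $u=A$ and $u=C$ in \eqref{eq:onept}, we get
\begin{equation}\label{eq:level}
\PP_n(X_j=l)\le(l+1)^2\lambda^l\,\PP_n(X_j=0).
\end{equation}

To treat $l=0$, consider the nonnegative paths with $n+1$ steps. Raising a path by one unit multiplies its weight by $AC$. So the paths that avoid $0$ have total weight $AC\,Z_{n+1}$, and those that visit $0$ have total weight $(1-AC)Z_{n+1}$.

Suppose that the first visit to $0$ occurs at time $j+1$, where $0\le j\le n$. Such a path consists of a raised copy of a nonnegative $j$-step path ending at $0$, then a step from $1$ to $0$, and then a nonnegative path of $n-j$ steps starting at $0$. The total weight of these paths is $Cf_j^C(0)\cdot\frac14\cdot f^A_{n-j}(0)$. Summing over $j$,
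\[
\frac C4\sum_{j=0}^nf_j^C(0)f^A_{n-j}(0)\le(1-AC)Z_{n+1}\le(1-AC)\rho_AZ_n,
\]
where the last step uses \eqref{eq:onept} and \eqref{eq:super}. Since $4\rho_A=(1+A)^2/A$, this is the claim for $l=0$. The general case follows from \eqref{eq:level}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TV}]
By Lemma~\ref{lem:rep}, for every $U$,
\[
\mu_n(U)\ge\EE_n[F;\tau\in U]\ge\nu_n(U)-\EE_n(1-F).
\]
The same holds for the complement of $U$, so $|\mu_n(U)-\nu_n(U)|\le\EE_n(1-F)$. By \eqref{eq:F} and Lemma~\ref{lem:visits},
\[
\EE_n(1-F)\le\frac{(1+A)^2(1-AC)}{AC\,(1-q)}\sum_{l\ge0}(l+1)^2(q\lambda)^l.
\]
The series equals $(1+q\lambda)/(1-q\lambda)^3\le2/(1-q\lambda)^3$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:walk} for finite $\A$ and $\C$}

We argue as in \cite[Section 3.1]{BZ}. Put $a_n=-\sigma\log A$ and $c_n=-\sigma\log C$, so that $a_n\to\A/\sqrt2$ and $c_n\to\C/\sqrt2$. The density \eqref{eq:RN} is proportional to
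\[
\Lambda_n=\exp\bigl((a_n+c_n)\min Y_n-a_nY_n(1)\bigr).
\]
Under $\Prw$, the process $Y_n$ converges to standard Brownian motion in $D[0,1]$. The variables $\Lambda_n$ are uniformly integrable, because $\Prw(\max|Y_n|\ge t)\le2e^{-t^2/4}$ by Hoeffding's maximal inequality. Hence under $\PP_n$ the process $Y_n$ converges in $D[0,1]$ to the law on $C[0,1]$ whose density with respect to Wiener measure $\mathbb W$ is proportional to
\[
\Lambda(\omega)=\exp\Bigl(\frac{(\A+\C)\min\omega-\A\,\omega_1}{\sqrt2}\Bigr).
\]

If $\A+\C=0$, this is Brownian motion with drift $-\A/\sqrt2$, by the Cameron--Martin formula. If $\A+\C>0$, consider the measure
\[
\mathbf 1_{\{y+\min\omega>0\}}\,e^{-(\C y+\A(y+\omega_1))/\sqrt2}\,dy\,\mathbb W(d\omega).
\]
Integrating out $y$ gives $\sqrt2\,(\A+\C)^{-1}\Lambda(\omega)\,\mathbb W(d\omega)$. By the Markov property of killed Brownian motion, the process $y+\omega$ has the joint densities \eqref{eq:dens1} under this measure. After normalization, $\omega$ therefore has the law of $\wt\eta-\wt\eta_0=\eta^{(\A,\C)}$. \qed

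\subsection{Proof of Proposition \ref{prop:walk} for infinite $\A$ or $\C$}

The argument is a local limit computation of the kind familiar for conditioned random walks \cite{Ig,Ka}. The letter $K$ denotes constants that do not depend on $n$ or on the space variables.

\begin{lemma}\label{lem:local}
Let $m/n\to x>0$ and $M>0$. For $y,z>0$ write $k=\floor{\sigma y}$ and $l=\floor{\sigma z}$.
\begin{enumerate}[(i)]
\item The quantity $\sigma\sP^m(k,l)$ converges to $\g_x(y,z)$. For large $n$ it is at most $Ke^{-M|y-z|}$.
\item Let $u=u_n\in(0,1)$ satisfy $\sigma(1-u)\to\infty$. Then $\sigma^2(1-u)^2f^u_m(l)$ converges to $2\ell_x(z)$. For large $n$ it is at most $Ke^{-Mz}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_m(j)=4^{-m}\binom{2m}{m+j}$ be the law of the lazy walk after $m$ steps, and let $\Delta_m(j)=p_m(j-1)-p_m(j+1)$. Lemma~\ref{lem:binom} gives the limits of $\sigma p_m$ and $\sigma^2\Delta_m$, and bounds both by $Ke^{-M|j|/\sigma}$. By the reflection principle,
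\[
\sP^m(k,l)=p_m(l-k)-p_m(l+k+2)=\sum_{\substack{i,i'\ge0\\ i+i'=k}}\Delta_m(l+1+i-i').
\]
The first equality gives (i). Multiplying the second by $u^k$ and summing over $k\ge0$ gives
\[
(1-u)^2f^u_m(l)=\EE\,\Delta_m(l+1+G-G'),
\]
where $G,G'$ are independent and take the value $i\ge0$ with probability $(1-u)u^i$. Since $\sigma(1-u)\to\infty$,
\[
\EE\,e^{MG/\sigma}=\frac{1-u}{1-ue^{M/\sigma}}\to1.
\]
In particular $G/\sigma$ and $G'/\sigma$ tend to $0$ in probability, and the limit in (ii) follows by bounded convergence. For the bound, take expectations in $\sigma^2|\Delta_m(l+1+G-G')|\le Ke^{-Mz}e^{MG'/\sigma}$.
\end{proof}

Since $S_j=X_j-X_0$, it is enough to prove that $X_{\floor{nx}}/\sigma$ converges to $\wt\eta^{(\A,\C)}_x$ in finite-dimensional distributions. Reversing the path $X$ exchanges $A$ and $C$. By Definition~\ref{def:eta}(iii), we may therefore assume that $\C=\infty$.

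Fix $0=x_0<\dots<x_d=1$ with $d\ge2$. Write $n_i=\floor{nx_i}$, $m_i=n_i-n_{i-1}$ and $l_i=\floor{\sigma y_i}$.

\medskip\noindent(i) \emph{Case $\A<\infty$.} On $(0,\infty)^d$ define
\[
\Phi_n(y_1,\dots,y_d)=\sigma^2(1-C)^2f^C_{m_1}(l_1)\,A^{l_d}\prod_{i=2}^d\sigma\sP^{m_i}(l_{i-1},l_i).
\]
This equals $\sigma^{d+1}(1-C)^2Z_n\,\PP_n(X_{n_1}=l_1,\dots,X_{n_d}=l_d)$. By Lemma~\ref{lem:local}, $\Phi_n$ converges pointwise to twice the function \eqref{eq:dens2}.

To dominate it, take $M\ge1+\sigma|\log A|$ for all large $n$. Then $A^{l_d}\le e^{(M-1)y_d}$. Since $y_d\le y_1+\sum_{i=2}^d|y_i-y_{i-1}|$, the bounds in Lemma~\ref{lem:local} give
\[
\Phi_n\le K\exp\Bigl(-y_1-\sum_{i=2}^d|y_i-y_{i-1}|\Bigr).
\]
So $\Phi_n$ converges in $L^1$. It follows that $(X_{n_1},\dots,X_{n_d})/\sigma$ converges in law to the normalized density \eqref{eq:dens2}. It also follows that
\begin{equation}\label{eq:Z1}
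\sigma(1-C)^2Z_n(A,C)=\int\Phi_n\longrightarrow\kappa_\A\in(0,\infty),
\end{equation}
where $\kappa_\A$ does not depend on the sequence $C_n$.

\medskip\noindent(ii) \emph{Case $\A=\infty$.} Now we sum over the endpoint as well. On $(0,\infty)^{d-1}$ define
\[
\Phi_n(y_1,\dots,y_{d-1})=\sigma^4(1-C)^2(1-A)^2f^C_{m_1}(l_1)\,f^A_{m_d}(l_{d-1})\prod_{i=2}^{d-1}\sigma\sP^{m_i}(l_{i-1},l_i).
\]
This is proportional to $\PP_n(X_{n_1}=l_1,\dots,X_{n_{d-1}}=l_{d-1})$. By Lemma~\ref{lem:local} with $M=1$, it converges pointwise and in $L^1$ to four times the function \eqref{eq:dens3}. Thus $(X_{n_1},\dots,X_{n_{d-1}})/\sigma$ has the required limit, and
\begin{equation}\label{eq:Z2}
\sigma^3(1-A)^2(1-C)^2Z_n(A,C)=\int\Phi_n\longrightarrow\kappa_\infty\in(0,\infty),
\end{equation}
where $\kappa_\infty$ does not depend on the sequences $A_n,C_n$.

\medskip
Finally we consider the endpoints. The pair $(A,Ce^{-1/\sigma})$ also satisfies Assumption~\ref{ass} with $\C=\infty$. Hence, by \eqref{eq:Z1} or \eqref{eq:Z2},
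\[
\EE_ne^{-X_0/\sigma}=\frac{Z_n(A,Ce^{-1/\sigma})}{Z_n(A,C)}\sim\Bigl(\frac{1-C}{1-Ce^{-1/\sigma}}\Bigr)^2\to1.
\]
So $X_0/\sigma\to0$ in probability. If $\A=\infty$, then by symmetry $X_n/\sigma\to0$ in probability as well. This completes the proof of Proposition~\ref{prop:walk}. \qed

\appendix
\section{Auxiliary calculations}\label{sec:app}

\begin{lemma}\label{lem:ED}
The matrices and vectors \eqref{eq:ED} satisfy \eqref{eq:DEHP}.
\end{lemma}

\begin{proof}
Put $\bd=(1-q)\bD-I$ and $\be=(1-q)\bE-I$. By \eqref{eq:rates}, the relations \eqref{eq:DEHP} are equivalent to
\[
\bd\be-q\,\be\bd=(1-q)I,\quad W(\be+CD\,\bd)=(C+D)W,\quad(\bd+AB\,\be)V=(A+B)V.
\]
The matrices $\bd\be$ and $q\,\be\bd$ are tridiagonal. Both have entry $Dq^{k+1}(1-q^{k+1})$ at $(k,k+1)$ and entry $Bq^{k+1}(1-BDq^k)$ at $(k+1,k)$. At $(k,k)$ their difference is
\[
(1-q)BDq^{2k}+(1-q^{k+1})(1-BDq^k)-(1-q^k)(q-BDq^k)=1-q.
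\]
Next, $(1-q^{k+1})V_{k+1}=A(1-BDq^k)V_k$, so for all $k\ge0$
\begin{align*}
(W\be)_k&=\bigl(Dq^k+C(1-BDq^k)\bigr)W_k,&(W\bd)_k&=\bigl(Bq^k+C^{-1}(1-q^k)\bigr)W_k,\\
(\bd V)_k&=\bigl(Bq^k+A(1-BDq^k)\bigr)V_k,&(\be V)_k&=\bigl(Dq^k+A^{-1}(1-q^k)\bigr)V_k.
\end{align*}
These four formulas give the two boundary relations.
\end{proof}

\begin{lemma}\label{lem:binom}
Let $p_m(j)=4^{-m}\binom{2m}{m+j}$ and $\Delta_m(j)=p_m(j-1)-p_m(j+1)$. Let $m/n\to x>0$ and $\sigma=\sqrt{n/2}$. If $j/\sigma\to y\in\mathbb R$, then
\[
\sigma p_m(j)\to\frac{e^{-y^2/(2x)}}{\sqrt{2\pi x}},\qquad\sigma^2\Delta_m(j)\to\frac{2y\,e^{-y^2/(2x)}}{\sqrt{2\pi x^3}}.
\]
For every $M>0$ there is a $K$ such that $\sigma p_m(j)+\sigma^2|\Delta_m(j)|\le Ke^{-M|j|/\sigma}$ for all $j\in\ZZ$ and all large $n$.
\end{lemma}

\begin{proof}
Bringing the binomial coefficients to a common denominator gives
\[
\Delta_m(j)=\frac{4j}{m+1}\,p_{m+1}(j).
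\]
Both limits now follow from the local de Moivre--Laplace theorem. For $|j|\le m$,
\[
p_m(j)=p_m(0)\prod_{i=1}^{|j|}\Bigl(1-\frac{2i-1}{m+i}\Bigr)\le\frac{e^{-j^2/(2m)}}{\sqrt m},
\]
and $p_m(j)=0$ otherwise. Applied to $p_m$ and $p_{m+1}$, this Gaussian bound implies the stated exponential one.
\end{proof}

\end{document}
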